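\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\bD{\mathbb{D}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cG{\mathcal{G}}
\def\ve{\varepsilon}
\def\TV{{\rm TV}}
\def\To{\longrightarrow}
\def\indistes{\stackrel{*}{\To}_{\cD}}

\begin{document}

\title{A Short Proof of the Functional Convergence \\
of Linear Sequences in the $S$-topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Balan, Jakubowski and Louhichi \cite{BJL12} showed that the partial sums of a linear sequence, with coefficients of arbitrary sign and i.i.d. innovations attracted to a stable law, converge in the $S$-topology to a linear fractional stable motion (LFSM). We give a short direct proof of this theorem and of its companion for summable coefficients. Tightness comes from cutting the filter at lag $n$: the short lags give a mixture of random walks, and the long lags give a process with bounded expected total variation. The inequality which controls the long lags also identifies the limit. We use neither association nor the $M_1$-topology, and the only limit theorem for sums that we need is the one-dimensional theorem for i.i.d. variables. We also correct a constant in one boundary case of the original statement.
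\end{abstract}

\noindent {\em MSC 2020 subject classification:} Primary 60F17; secondary 60G52

\section{Introduction}

A random walk whose terminal value has a stable limit also converges as a process, in the $J_1$-topology on the space $\bD[0,1]$ of c\`adl\`ag functions. This theorem of Skorokhod \cite{skorokhod57} does not carry over to the process $S_n(t)=\sum_{i=1}^{[nt]}X_i$ built from a linear sequence
\begin{equation}
\label{linear-seq}
X_i=\sum_{j \in \bZ}c_j \xi_{i-j}, \quad i \in \bZ.
\end{equation}
One large innovation now produces a whole cluster of jumps, and if the $c_j$ change sign, these jumps point in both directions.

We first fix the setting, which is that of \cite{BJL12}. The variables $\xi,(\xi_i)_{i \in \bZ}$ are i.i.d., non-degenerate, and attracted to a stable law of index $\alpha \in (0,2]$. They are centered if $\alpha>1$ and symmetric if $\alpha=1$. We put $U(x)=E(\xi^2 1_{\{|\xi| \leq x\}})$ and choose $a_n \to \infty$ so that $nP(|\xi|>a_n)$ (if $\alpha<2$) or $nU(a_n)/a_n^2$ (if $\alpha=2$) has a finite positive limit. By the classical theory (Section XVII.5 of \cite{feller71}), $(a_n)_n$ is regularly varying of index $1/\alpha$ and $a_n^{-1}\sum_{i=1}^n\xi_i \To_{\cD} Z(1)$, where $\{Z(t)\}_{t \in \bR}$ is a strictly $\alpha$-stable L\'evy process. Since disjoint blocks are independent, it follows that for real $s_0<\ldots<s_k$,
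\begin{equation}
\label{CLT}
\Big(\frac{1}{a_n}\sum_{ns_{l-1}<j \leq ns_l}\xi_j\Big)_{1 \leq l \leq k} \To_{\cD} \big(Z(s_l)-Z(s_{l-1})\big)_{1 \leq l \leq k}.
\end{equation}

The finite-dimensional limits of $S_n(\cdot)$ were found in \cite{astrauskas83}, \cite{davis-resnick85} and \cite{KM88}. For $\alpha<2$ and summable coefficients, Avram and Taqqu \cite{avram-taqqu92} discovered the failure of $J_1$-convergence, and obtained $M_1$-convergence for a class of non-negative coefficients. Arbitrary signs were treated by Balan, Jakubowski and Louhichi \cite{BJL12}, by means of the $S$-topology of \cite{J97}. Their main result (Theorem 3.9 of \cite{BJL12}) is the convergence of $S_n(\cdot)/(d_na_n)$ to a LFSM, for $\alpha \in (1,2]$ and suitable regularly varying constants $d_n$. Their Theorem 3.10 deals with summable coefficients and all $\alpha \in (0,2]$.

The proof in \cite{BJL12} writes (\ref{linear-seq}) as the difference of two associated sequences. It applies to each of them the finite-dimensional theorem of Kasahara and Maejima \cite{KM88} and the $M_1$-criterion of Louhichi and Rio \cite{louhichi-rio11}. It then proves that $S$ is weaker than $M_1$, deduces a theorem on sums of $M_1$-convergent processes, and returns to the proofs in \cite{KM88} for the joint convergence of the two parts. The later article \cite{BJL16} obtains tightness in the same way. (It concerns summable coefficients only, with refinements for $\alpha \leq 1$ which we do not consider.) We know of no other proof of the main result of \cite{BJL12}.

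In the present article, we prove both theorems without any of these steps. For $S$-tightness, it is enough to approximate the paths uniformly by paths of controlled total variation. For a random walk this takes a few lines, and by the triangle inequality it passes to linear combinations of random walks, whatever the signs of the weights. This takes care of the lags $|j| \leq n$ in (\ref{linear-seq}). The lags $|j|>n$ need no approximation, since a first moment inequality for weighted sums bounds their total variation. The same inequality reduces the finite-dimensional convergence to (\ref{CLT}). Besides (\ref{CLT}), we quote only textbook facts on regular variation and stable integrals, the von Bahr--Esseen inequality, and the general Prohorov-type theorem for $S$ from \cite{J97}, on which \cite{BJL12} also rests.

Several ingredients have precedents. For summable coefficients, Peligrad and Utev \cite{peligrad-utev06} and Tyran-Kami\'nska \cite{tyran10} estimate the supremum of $S_n(\cdot)$ by viewing it as a mixture of shifted walks, and our truncation is the one used in \cite{tyran10}. The description of $S$-compactness through functions of bounded variation, and the approximation which is updated after each move larger than $\ve$, are in \cite{J97} and \cite{J18}. The order $1/\ve$ in Lemma \ref{lem-mart} is known from the theory of truncated variation; see e.g. \cite{lochowski17}. Treating $S_n(t)$ as a discrete stochastic integral is the method of \cite{KM88}, and Lemma \ref{lem-int}.(ii) is a simple variant of results in \cite{KM88} and \cite{dombry-jung13}. What we add is the cut at lag $n$, and the observation that after this cut these elementary tools suffice.

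Section \ref{section-S-top} contains what we need about the $S$-topology. The limit theorems are proved in Section \ref{section-result}. Section \ref{section-examples} gives two examples, one of which shows that a constant in \cite{BJL12} must be corrected when $c_0 \neq 0$ and $(d_n)_n$ is bounded. The standard bounds on truncated moments are derived in the Appendix.

\section{The S-topology}
\label{section-S-top}

This section gives a sufficient condition for convergence in the $S$-topology, and the approximation lemma with which we will verify it.

Let $\|\cdot\|_{\infty}$ be the supremum norm on $[0,1]$. The $S$-topology is the sequential topology on $\bD[0,1]$ generated by the following convergence: $x_n \To_S x_0$ if, for each $\ve>0$, there are c\`adl\`ag functions $v_n$ of bounded variation with $\|x_n-v_n\|_{\infty} \leq \ve$ for all $n \geq 0$, and $dv_n \to dv_0$ weakly-$*$ as measures on $[0,1]$.

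For random elements of $\bD[0,1]$, the notation $Y_n \indistes Y$ means the following. Each subsequence has a further subsequence whose terms can be realized on the Lebesgue interval so that they converge in $S$, at every sample point, to a copy of $Y$, and so that for each $\ve>0$ they all lie in one $S$-compact set with probability greater than $1-\ve$. This implies $Y_n \To_{\cD} Y$ in $(\bD[0,1],S)$.

Let $N_{\eta}(x)$ be the largest number of intervals $[s,t] \subset [0,1]$ with disjoint interiors for which $|x(t)-x(s)|>\eta$.

\begin{theorem}[Proposition 3.1, Theorems 3.4 and 3.5 of \cite{J97}]
\label{th-J}
Let $(Y_n)_n$ and $Y$ be random elements of $\bD[0,1]$, and let the finite-dimensional distributions of $Y_n$ converge to those of $Y$. If $(\|Y_n\|_{\infty})_n$ and, for each $\eta>0$, $(N_{\eta}(Y_n))_n$ are bounded in probability, then $Y_n \indistes Y$.
\end{theorem}

By an {\em $n$-step process} we mean a process $V(t)=\sum_{k=1}^{[nt]}D_k$, $t \in [0,1]$, with arbitrary random variables $D_k$. Its total variation is $\TV(V)=\sum_{k=1}^n|D_k|$.

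\begin{corollary}
\label{criterion}
Let $(Y_n)_n$ and $Y$ be random elements of $\bD[0,1]$ such that:\\
(i) for each $\ve>0$ there are $n$-step processes $V_n$ with $\|Y_n-V_n\|_{\infty} \leq \ve$ and $(\TV(V_n))_n$ bounded in probability;\\
(ii) the finite-dimensional distributions of $Y_n$ converge to those of $Y$.\\
Then $Y_n \indistes Y$.
\end{corollary}

\noindent {\bf Proof:} If $Y_n$ changes by more than $3\ve$ over an interval, then $V_n$ changes by more than $\ve$. Hence $N_{3\ve}(Y_n) \leq \TV(V_n)/\ve$. Also, $\|Y_n\|_{\infty} \leq \ve+\TV(V_n)$. $\Box$

\begin{lemma}
\label{lem-mart}
Let $M(t)=\sum_{k=1}^{[nt]}\zeta_k$, where the $\zeta_k$ are independent, centered and square integrable. For each $\ve>0$ there is an $n$-step process $V$ with
$$\|M-V\|_{\infty} \leq \ve \quad \mbox{and} \quad E[\TV(V)] \leq \frac{1}{\ve}\sum_{k=1}^n E(\zeta_k^2).$$
\end{lemma}

\noindent {\bf Proof:} We store the increments, and release them when their sum exceeds $\ve$ in absolute value. That is, we set $R_0=0$ and
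$$(D_k,R_k)=\left\{
\begin{array}{ll}
(R_{k-1}+\zeta_k,\ 0) & \mbox{if $|R_{k-1}+\zeta_k|>\ve$,} \\
(0,\ R_{k-1}+\zeta_k) & \mbox{otherwise.}
\end{array} \right.$$
For $V(t)=\sum_{k=1}^{[nt]}D_k$ we have $|M(t)-V(t)|=|R_{[nt]}| \leq \ve$. Moreover, $\ve|D_k| \leq D_k^2=(R_{k-1}+\zeta_k)^2-R_k^2$. Since $\zeta_k$ is centered and independent of $R_{k-1}$,
$$\ve E|D_k| \leq E(\zeta_k^2)+E(R_{k-1}^2)-E(R_k^2).$$
Summing over $k$ gives the result. $\Box$

\section{Our Results}
\label{section-result}

We begin with two lemmas on the innovations, and then turn to the linear sequence. The letter $C$ denotes finite constants which may depend on the law of $\xi$, on the given sequences and on fixed exponents, but not on $n,j,\ve$ or on the arguments of the functions involved.

For fixed $n$, let $m_n=E(\xi 1_{\{|\xi| \leq a_n\}})$ and write $\xi_j/a_n=\zeta_j+\chi_j$, where
$$\zeta_j=\frac{\xi_j 1_{\{|\xi_j| \leq a_n\}}-m_n}{a_n}, \qquad \chi_j=\frac{\xi_j 1_{\{|\xi_j|>a_n\}}+m_n}{a_n}.$$
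For each $0<r<\alpha$ we have the classical bounds (see the Appendix)
\begin{equation}
\label{trunc}
E(\zeta_j^2) \leq \frac{C}{n}, \qquad \frac{E(|\xi|^r 1_{\{|\xi|>a_n\}})}{a_n^r} \leq \frac{C}{n}, \qquad \frac{|m_n|}{a_n} \leq \frac{C}{n}.
\end{equation}
The first lemma concerns the shifted walks $Z_{n,j}(t)=a_n^{-1}\sum_{i=1}^{[nt]}\xi_{i-j}$. For the main theorem, only the case $\delta=1$ is needed.

\begin{lemma}
\label{lem-walk}
Let $0<\delta<\alpha$, $\delta \leq 1$. For all $\ve>0$, $n \geq 1$ and $j \in \bZ$, there is an $n$-step process $V_{n,j}$ with
$$\|Z_{n,j}-V_{n,j}\|_{\infty} \leq \ve \quad \mbox{and} \quad E[\TV(V_{n,j})^{\delta}] \leq C(1+\ve^{-\delta}).$$
\end{lemma}

\noindent {\bf Proof:} Lemma \ref{lem-mart}, applied to $(\zeta_{i-j})_{1 \leq i \leq n}$, gives a process $V$ with $E[\TV(V)] \leq C/\ve$. Then $V_{n,j}(t)=V(t)+\sum_{i=1}^{[nt]}\chi_{i-j}$ stays within $\ve$ of $Z_{n,j}(t)$. Since $x \mapsto x^{\delta}$ is subadditive,
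$$\TV(V_{n,j})^{\delta} \leq \TV(V)^{\delta}+\Big(\frac{n|m_n|}{a_n}\Big)^{\delta}+\frac{1}{a_n^{\delta}}\sum_{i=1}^n|\xi_{i-j}|^{\delta}1_{\{|\xi_{i-j}|>a_n\}}.$$
Take expectations, and use Jensen's inequality and (\ref{trunc}). $\Box$

\vspace{3mm}

Now let $1<p<\alpha \leq 2$. We equip $L^p(\bR) \cap L^2(\bR)$ with the norm $\|g\|=\|g\|_p+\|g\|_2$, which dominates $\|g\|_{\alpha}$. Recall that $g \mapsto \int g\,dZ$ is linear, and continuous from $L^{\alpha}(\bR)$ to convergence in probability (Chapter 3 of \cite{ST94}). Let $\cG_n$ consist of the functions in $L^p \cap L^2$ which are constant on each interval $((j-1)/n,j/n]$, and put
$$I_n(g)=\frac{1}{a_n}\sum_{j \in \bZ}g(j/n)\xi_j, \quad g \in \cG_n.$$

\begin{lemma}
\label{lem-int}
(i) For $g \in \cG_n$, this series converges in $L^1$ and a.s., and
$$E|I_n(g)| \leq C\|g\|.$$
(ii) If $g_n \in \cG_n$ and $\|g_n-g\| \to 0$, then $I_n(g_n) \To_{\cD} \int g\,dZ$.
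\end{lemma}

\noindent {\bf Proof:} (i) The von Bahr--Esseen inequality \cite{BE65} states that $E|\sum_j W_j|^r \leq 2\sum_j E|W_j|^r$ for finitely many independent centered variables and $1 \leq r \leq 2$. Since $E(\xi)=0$, both $\zeta_j$ and $\chi_j$ are centered, and (\ref{trunc}) gives $E|\chi_j|^p \leq C/n$. Hence, if $g$ has bounded support,
$$E\Big|\sum_j g(j/n)\zeta_j\Big|^2 \leq C\|g\|_2^2 \quad \mbox{and} \quad E\Big|\sum_j g(j/n)\chi_j\Big|^p \leq C\|g\|_p^p.$$
This proves the bound for such $g$. For general $g$, the Cauchy criterion gives convergence in $L^1$ and the same bound. The convergence is also a.s., because the terms are independent.

(ii) Let $\varphi$ be a finite linear combination of indicators of bounded intervals $(s,t]$, and let $\varphi_n(u)=\varphi(\lceil nu \rceil/n)$. Then $\varphi_n \in \cG_n$, $\|\varphi_n-\varphi\| \to 0$, and $I_n(\varphi_n) \To_{\cD} \int \varphi\,dZ$ by (\ref{CLT}). Applying (i) to $g_n-\varphi_n$, we get for any bounded $1$-Lipschitz function $\Phi$,
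$$\limsup_{n \to \infty}\Big|E\,\Phi\big(I_n(g_n)\big)-E\,\Phi\Big(\int \varphi\,dZ\Big)\Big| \leq C\|g-\varphi\|.$$
The functions $\varphi$ are dense in $L^p \cap L^2$, so we conclude by letting $\varphi \to g$. $\Box$

\vspace{3mm}

We now describe the limit. Let $\alpha \in (1,2]$, $1/\alpha \leq H<1$, $h=H-1/\alpha$ and $a,b \in \bR$. Put $F(x)=|x|^h(a1_{\{x>0\}}+b1_{\{x<0\}})$ and
$$\Lambda_{\alpha,H,a,b}(t)=\int_{\bR}f(t,u)\,dZ(u), \quad \mbox{where} \quad f(t,u)=F(t-u)-F(-u).$$
If $h=0$, this is the c\`adl\`ag process $(a-b)Z$. If $h>0$, it is the LFSM (Section 7.4 of \cite{ST94}). The latter is $H$-self-similar with stationary increments, so Kolmogorov's criterion with a moment of order $r \in (1/H,\alpha)$ provides a continuous version. In both cases the notation agrees with \cite{BJL12}.

\begin{theorem}
\label{main-result}
Let $\alpha \in (1,2]$ and $1/\alpha \leq H<1$, and let $(d_n)_n$ be positive and regularly varying of index $h=H-1/\alpha$. Assume that
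\begin{equation}
\label{size}
c_j=O\Big(\frac{d_{|j|}}{|j|}\Big), \qquad \sum_{|j| \leq n}|c_j|=O(d_n),
\end{equation}
\begin{equation}
\label{sums}
\frac{1}{d_n}\sum_{j=0}^{n}c_j \to a, \qquad \frac{1}{d_n}\sum_{j=-n}^{-1}c_j \to -b.
\end{equation}
Then
$$Y_n(\cdot):=\frac{1}{d_na_n}S_n(\cdot) \indistes \Lambda_{\alpha,H,a,b}(\cdot).$$
\end{theorem}

\noindent {\bf Proof:} Since $H<1$, we can fix $p$ and $\kappa$ with $1/\alpha<1/p<\kappa<1-h$. Then $1<p<\alpha$, and $\psi(u)=(1+|u|)^{-\kappa}$ belongs to $L^p \cap L^2$. The sequence $d_k/k$ is regularly varying of index $h-1<-\kappa$, so Potter's bound (Theorem 1.5.6 of \cite{BGT87}) and (\ref{size}) give
\begin{equation}
\label{potter}
\frac{n|c_k|}{d_n} \leq C\Big(\frac{|k|}{n}\Big)^{-\kappa} \quad \mbox{for all} \ |k| \geq n \geq 1.
\end{equation}
In particular, the series (\ref{linear-seq}) converges, by Lemma \ref{lem-int}.(i) with $n=1$. We check the two conditions of Corollary \ref{criterion}.

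\vspace{2mm}

{\em Condition (i).} Cutting the filter at lag $n$, we obtain
$$Y_n=\sum_{|j| \leq n}\frac{c_j}{d_n}Z_{n,j}+T_n, \qquad T_n(t)=\frac{1}{d_na_n}\sum_{i=1}^{[nt]}\sum_{|j|>n}c_j\xi_{i-j}.$$
Each of the $n$ increments of $T_n$ has the law of $I_n(w_n)/n$, where $w_n \in \cG_n$ is given by $w_n(j/n)=(nc_j/d_n)1_{\{|j|>n\}}$. By (\ref{potter}), $|w_n| \leq C\psi$. Hence Lemma \ref{lem-int}.(i) yields
$$E[\TV(T_n)]=E|I_n(w_n)| \leq C.$$
Take $V_{n,j}$ from Lemma \ref{lem-walk} with $\delta=1$, and let $V_n=\sum_{|j| \leq n}(c_j/d_n)V_{n,j}+T_n$. Since $\sum_{|j| \leq n}|c_j|/d_n \leq C$, the triangle inequality gives
\begin{equation}
\label{approx}
\|Y_n-V_n\|_{\infty} \leq C\ve \quad \mbox{and} \quad E[\TV(V_n)] \leq C(1+1/\ve).
\end{equation}
As $\ve>0$ is arbitrary, condition (i) holds.

\vspace{2mm}

{\em Condition (ii).} Fix $t \in [0,1]$. Adding the series for $X_1,\ldots,X_{[nt]}$, we get $Y_n(t)=I_n(f_n(t,\cdot))$, where
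$$f_n(t,u)=\frac{1}{d_n}\sum_{k=1-\lceil nu \rceil}^{[nt]-\lceil nu \rceil}c_k.$$
This sum has at most $n$ terms, all with $-nu<k \leq n-nu$. If $|u| \leq 2$, then $|k| \leq 3n$, and $|f_n(t,u)| \leq Cd_{3n}/d_n \leq C$ by (\ref{size}). If $|u|>2$, then $|k| \geq n|u|/2$, and $|f_n(t,u)| \leq C|u|^{-\kappa}$ by (\ref{potter}). Thus $|f_n(t,\cdot)| \leq C\psi$.

Define $B:\bZ \to \bR$ by $B(-1)=0$ and $B(k)-B(k-1)=c_k$. Condition (\ref{sums}) says that $B(n)/d_n \to a$ and $B(-n-1)/d_n \to b$. Since $(d_n)_n$ is regularly varying, it follows that $B(k_n)/d_n \to F(x)$ whenever $k_n/n \to x \neq 0$. Hence, for $u \notin \{0,t\}$,
$$f_n(t,u)=\frac{B([nt]-\lceil nu \rceil)-B(-\lceil nu \rceil)}{d_n} \to f(t,u).$$
By dominated convergence, $\|f_n(t,\cdot)-f(t,\cdot)\| \to 0$. Lemma \ref{lem-int}.(ii) therefore applies to every finite linear combination $g_n=\sum_l\theta_l f_n(t_l,\cdot)$, and the Cram\'er--Wold device gives condition (ii). $\Box$

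\begin{remark}
{\rm The proof also gives moment bounds. By (\ref{approx}) and the proof of Corollary \ref{criterion}, we have $E\|Y_n\|_{\infty} \leq C$ and $E[N_{\eta}(Y_n)] \leq C(\eta^{-1}+\eta^{-2})$ for all $n \geq 1$ and $\eta>0$.}
\end{remark}

Theorem \ref{main-result} contains the main result of \cite{BJL12}. We state that result below with its original hypotheses.

\begin{corollary}[Theorem 3.9 of \cite{BJL12}]
\label{cor-BJL}
Let $\alpha$, $H$ and $(d_n)_n$ be as in Theorem \ref{main-result}. Let $c_j=c_j'-c_j''$, where $c_j',c_j'' \geq 0$, $c_j'+c_j''=O(d_{|j|}/|j|)$ and
$$\frac{1}{d_n}\sum_{j=0}^{n}(c_j',c_j'') \to (a',a''), \qquad \frac{1}{d_n}\sum_{j=-n}^{0}(c_j',c_j'') \to -(b',b''),$$
with $|a'|+|b'|>0$ and $|a''|+|b''|>0$. Put $a=a'-a''$ and $b=b'-b''$. If $d_n \to \infty$ or $c_0=0$, then
$$\frac{1}{d_na_n}S_n(\cdot) \indistes \Lambda_{\alpha,H,a,b}(\cdot).$$
In the remaining case, $d_n \to d \in (0,\infty)$, $H=1/\alpha$, and the same convergence holds with limit $(a-b-c_0/d)Z(\cdot)$.
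\end{corollary}

\noindent {\bf Proof:} Condition (\ref{size}) holds because $|c_j| \leq c_j'+c_j''$. Since $|a'|+|b'|>0$, the sequence $(d_n)_n$ is asymptotically equivalent to a positive non-decreasing sequence, so $d_n \to d \in (0,\infty]$. If $d<\infty$, then $h=0$. Finally, (\ref{sums}) holds with $b+c_0/d$ in place of $b$, where $c_0/\infty=0$. $\Box$

\begin{remark}
{\rm In \cite{BJL12}, the limit is given as $\Lambda_{\alpha,H,a,b}=(a-b)Z$ in the remaining case too. This counts $c_0$ twice, once in $a$ and once in $b$. Example \ref{ex-c0} shows that the term $c_0/d$ cannot be left out.}
\end{remark}

For summable coefficients no cut is needed, and Lemma \ref{lem-walk} does all the work.

\begin{theorem}[Theorem 3.10 of \cite{BJL12}]
\label{th-summable}
Let $\alpha \in (0,2]$, and assume that $\sum_{j}|c_j|^{\delta}<\infty$ for some $0<\delta<\alpha$, $\delta \leq 1$. Then, with $A=\sum_j c_j$,
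$$Y_n(\cdot):=\frac{1}{a_n}S_n(\cdot) \indistes AZ(\cdot).$$
\end{theorem}

\noindent {\bf Proof:} Since $E|\xi|^{\delta}<\infty$ and $\delta \leq 1$, the series (\ref{linear-seq}) converges absolutely a.s., and $Y_n=\sum_j c_jZ_{n,j}$. Let $V_n=\sum_j c_jV_{n,j}$, with $V_{n,j}$ from Lemma \ref{lem-walk}. This series converges a.s. in total variation, because
$$E\Big[\Big(\sum_j|c_j|\TV(V_{n,j})\Big)^{\delta}\Big] \leq C(1+\ve^{-\delta})\sum_j|c_j|^{\delta}.$$
Together with $\|Y_n-V_n\|_{\infty} \leq \ve\sum_j|c_j|$, this bound gives condition (i) of Corollary \ref{criterion}. Next,
$$E|Y_n(t)-AZ_{n,0}(t)|^{\delta} \leq \sum_j|c_j|^{\delta}E|Z_{n,j}(t)-Z_{n,0}(t)|^{\delta}.$$
The expectations on the right are bounded uniformly in $n$ and $j$, by Lemma \ref{lem-walk} with $\ve=1$. The $j$-th one is at most $2|j|a_n^{-\delta}E|\xi|^{\delta}$, which tends to $0$ as $n \to \infty$. So the sum tends to $0$, and condition (ii) follows from (\ref{CLT}). $\Box$

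\section{Examples}
\label{section-examples}

Both examples lie on the boundary $H=1/\alpha$, with $\alpha \in (1,2]$.

\begin{example}[Illustration of Theorem \ref{main-result}]
{\rm Let $c_j=3/j$ for even $j \geq 2$, $c_j=-1/j$ for odd $j \geq 1$, and $c_j=0$ for $j \leq 0$. Conditions (\ref{size}) and (\ref{sums}) hold with $d_n=\ln(n+1)$, $a=1$ and $b=0$, so that $S_n(\cdot)/(d_na_n) \indistes Z(\cdot)$. Here $\sum_j|c_j|=\infty$, and the triangle inequality cannot be applied to the whole filter. For $\alpha<2$ the limit has jumps, which also rules out Kolmogorov's tightness criterion. The cut at lag $n$ handles this case in the same way as all the others.}
\end{example}

\begin{example}[The constant in Corollary \ref{cor-BJL}]
\label{ex-c0}
{\rm Let $d_n=1$, $c_0'=2$, $c_0''=1$, and $c_j'=c_j''=0$ for $j \neq 0$. The hypotheses hold with $a=1$ and $b=-1$. Since $X_i=\xi_i$, the limit is $Z=(a-b-c_0)Z$, and not $(a-b)Z=2Z$.}
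\end{example}

\appendix
\section{Some auxiliary estimates}

The bounds (\ref{trunc}) belong to the classical theory in Section XVII.5 of \cite{feller71}. We recall how they follow from the theorems of Karamata and Potter \cite{BGT87}.

The function $U$ is regularly varying of index $2-\alpha$, and for $\alpha<2$ we have $U(x) \sim \frac{\alpha}{2-\alpha}x^2P(|\xi|>x)$. By the choice of $a_n$, $E(\zeta_j^2) \leq U(a_n)/a_n^2 \leq C/n$, which is the first bound.

For the second, fix $r<s<\alpha$. For large $x$, Potter's bound gives
$$E(|\xi|^r1_{\{|\xi|>x\}}) \leq \sum_{k \geq 0}(2^kx)^{r-2}U(2^{k+1}x) \leq Cx^{r-2}U(x)\sum_{k \geq 0}2^{k(r-s)}.$$
In particular $E|\xi|^r<\infty$, and it remains to take $x=a_n$.

If $\alpha>1$, then $m_n=-E(\xi 1_{\{|\xi|>a_n\}})$, so the third bound follows from the second with $r=1$. If $\alpha=1$, then $m_n=0$ by symmetry. If $\alpha<1$, it follows from Karamata's relation $E(|\xi|1_{\{|\xi| \leq x\}}) \sim \frac{\alpha}{1-\alpha}xP(|\xi|>x)$.

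\end{document}
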